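\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\set}[2]{ \left\{ #1 :\, #2 \right\} }

\begin{document}

\title[Classification by scattered orders]{Countable Borel equivalence relations classifiable by scattered orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which countable Borel equivalence relations admit scattered linear orders as complete invariants: they are the relations built from equality by a transfinite tower of cyclic extensions. We prove that each of them is hyperfinite modulo a null set, for every Borel probability measure. In particular, the universal countable Borel equivalence relation $E_\infty$ is not Borel reducible to isomorphism of scattered orders, to any iterated $\Z$-jump, or to any action of a pro-solvable non-Archimedean Polish group. This settles the measure-theoretic form of a question of Clemens and Coskey. We also show that the transfinite $\Z$-jumps classify no more countable relations than the direct sum of the finite ones. The purely Borel form of the question remains open; for the $\Z$-jumps we prove that it is equivalent to the hyperfinite-over-hyperfinite problem.
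\end{abstract}

\maketitle

\section{Introduction}

A linear order is \emph{scattered} if it contains no copy of $\Q$. The structure of these orders has been understood since 1908, when Hausdorff~\cite{Hau} showed that the countable ones are obtained from a point by transfinitely iterating sums indexed by intervals of $\Z$. Arbitrary countable linear orders are much richer: by a theorem of Friedman and Stanley~\cite{FriSta}, they can encode all countable structures. In this paper we determine which countable Borel equivalence relations can be encoded by scattered orders.

We first fix the language in which the problem is stated. Given equivalence relations $E$ and $F$ on standard Borel spaces $X$ and $Y$, a \emph{Borel reduction} of $E$ to $F$ is a Borel map $f\colon X\to Y$ with
\[
x\mathrel{E}x' \iff f(x)\mathrel{F}f(x'),
\]
and we write $E\leq_B F$ when there is one. We call $E$ \emph{classifiable by scattered orders} if it has a Borel reduction to isomorphism of linear orders on $\N$, all of whose values are scattered.

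A Borel equivalence relation is \emph{countable} if its classes are countable. There is a $\leq_B$-largest such relation $E_\infty$, induced by the shift action of the free group $\mathbb{F}_2$ on $2^{\mathbb{F}_2}$. Near the bottom lie the \emph{hyperfinite} relations, which are the ones induced by Borel actions of $\Z$, the basic example being eventual equality $E_0$ on $2^\N$ (see~\cite{DouJacKec}). A countable Borel equivalence relation is \emph{measure-hyperfinite} if, for every Borel probability measure, it is hyperfinite on a conull Borel set. The shift action of a nonamenable group is never measure-hyperfinite~\cite[Proposition~1.7]{JacKecLou}, so neither is $E_\infty$.

Clemens and Coskey~\cite{CleCos} studied scattered orders by means of a new family of jump operators. For a countable group $\Gamma$, the \emph{$\Gamma$-jump} of $E$ is the relation on $X^\Gamma$ given by
\[
x\mathrel{E^{[\Gamma]}}y \iff \exists \gamma\in\Gamma\ \forall \delta\in\Gamma\ \big(x(\gamma^{-1}\delta)\mathrel{E}y(\delta)\big).
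\]
We let $J^{[\Gamma]}_0$ be equality on $\{0,1\}$, let $J^{[\Gamma]}_{\alpha+1}$ be the $\Gamma$-jump of $J^{[\Gamma]}_{\alpha}$, and at a limit $\lambda<\omega_1$ take the $\Gamma$-jump of the direct sum $\bigoplus_{\alpha<\lambda}J^{[\Gamma]}_\alpha$. They proved that the $\Z$-jumps are strictly increasing, and that isomorphism of scattered orders becomes harder as the rank grows.

It is natural to ask whether this growth reaches any new countable relations. If the classes of $E$ can be given scattered orders in a Borel way, then $E$ is classifiable by scattered orders~\cite[Corollary~9.11]{CleCos}. Such relations are amenable by a theorem of Kechris~\cite{Kec91}; see also~\cite[Section~2]{JacKecLou}. However, a classification attaches an abstract order to each class, and it need not order the class itself. Clemens and Coskey obtained a converse at the level of $E_0^{[\Z]}$. They asked whether it persists at higher levels, and whether the countable relations classifiable by scattered orders are hyperfinite (Lemma~9.10 through Question~15 in the arXiv version of~\cite{CleCos}). To our knowledge no countable relation, not even $E_\infty$, was known to escape all the higher levels. Our first result answers the last question modulo null sets.

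\begin{thm}[Section~\ref{sec : irred}]
\label{thm : main}
Every countable Borel equivalence relation that is classifiable by scattered orders, or is Borel reducible to some $J^{[\Z]}_\alpha$, is measure-hyperfinite. In particular, $E_\infty$ has neither property.
\end{thm}

For instance, finitely generated groups cannot be classified by scattered orders, because their isomorphism relation is Borel bireducible with $E_\infty$~\cite{ThoVel}.

The argument applies to a large class of group actions. Recall that a Polish group is \emph{non-Archimedean} if its open subgroups form a neighborhood basis at the identity. We call it \emph{pro-solvable non-Archimedean} if it is a closed subgroup of a countable product of solvable non-Archimedean Polish groups.

\begin{thm}[Section~\ref{sec : irred}]
\label{thm : groups}
\leavevmode
\begin{enumerate}
\item A countable Borel equivalence relation that is Borel reducible to a Borel action of a pro-solvable non-Archimedean group is measure-hyperfinite.
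\item A countable group $\Gamma$ is amenable if and only if every countable Borel equivalence relation that is Borel reducible to some $J^{[\Gamma]}_\alpha$ is measure-hyperfinite.
\end{enumerate}
\end{thm}

For Abelian non-Archimedean groups, Ding and Gao~\cite[Theorem~6.1]{DinGao} obtained the stronger conclusion of hyperfiniteness. Their proof, like the related results of Hjorth and Kechris~\cite{HjoKec01} and Greb\'ik~\cite{Gre}, passes to countable quotient groups. This requires a basis of open \emph{normal} subgroups, which already $\Z^\Z\rtimes\Z$ lacks. The non-Archimedean hypothesis cannot be dropped: Allison~\cite{All} reduced all treeable countable relations to actions of $\ell_1$, and Wang~\cite{Wan} reduced $E_\infty$ to the translation action of $c_0$ on $\R^\N$.

Next we give an exact characterization, with no exceptional null set. Let $F\subseteq E$ be countable Borel equivalence relations on $X$. We say that $E$ is \emph{cyclic over $F$} if there is a partial injection $\sigma$ of $X/F$, whose graph lifts to a Borel subset of $X^2$, such that
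\[
x\mathrel{E}y \iff \exists j\in\Z\ \big([y]_F=\sigma^j[x]_F\big).
\]
Thus the $F$-classes inside an $E$-class are arranged as an interval of $\Z$ or as a finite directed cycle. A \emph{cyclic tower} for $E$, of length $\delta<\omega_1$, is an increasing sequence $(R_\xi)_{\xi\leq\delta}$ of countable Borel equivalence relations such that $R_0$ is equality, $R_{\xi+1}$ is cyclic over $R_\xi$, unions are taken at limits, and $R_\delta=E$.

\begin{thm}[Section~\ref{sec : towers}]
\label{thm : towers}
A countable Borel equivalence relation is classifiable by scattered orders if and only if it has a cyclic tower.
\end{thm}

Towers without cycles correspond to Borel assignments of scattered orders to the classes (Remark~\ref{rk : cycles}). So Theorem~\ref{thm : towers} is the converse sought by Clemens and Coskey, except that we allow cycles and do not keep track of the rank. For the $\Z$-jumps, finite towers are enough.

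\begin{thm}[Section~\ref{sec : jumps}]
\label{thm : jumps}
For a countable Borel equivalence relation $E$ on $X$, the following are equivalent:
\begin{enumerate}
\item $E\leq_B J^{[\Z]}_\alpha$ for some $\alpha<\omega_1$;
\item $X$ has a countable partition into $E$-invariant Borel sets, on each of which $E$ has a cyclic tower of finite length;
\item $E\leq_B\bigoplus_{n\in\N}J^{[\Z]}_n$.
\end{enumerate}
\end{thm}

We do not prove that the relations in Theorem~\ref{thm : main} are hyperfinite. Even for $E_0^{[\Z]}$ this would solve the open hyperfinite-over-hyperfinite problem (see~\cite{GaoXia}). We show in Corollary~\ref{cor : hoh} that the question for the whole hierarchy of $\Z$-jumps is equivalent to that one problem.

\section{Preliminary results}
\label{sec : prelim}

We use freely the standard uniformization and selection theorems in~\cite{Kec}. The orbit equivalence relation of a Borel action of a Polish group $G$ on $Y$ is denoted by $E^Y_G$. In this section we present both classification problems as group actions. An order of limit rank need not have a canonical decomposition as a sum of orders of lower rank, so we treat scattered orders and jumps separately.

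\subsection{The Hausdorff rank}

On a linear order $L$ define convex equivalence relations $\sim_\beta$ as follows. The relation $\sim_0$ is equality, unions are taken at limits, and $a\sim_{\beta+1}b$ holds when only finitely many $\sim_\beta$-classes lie between $a$ and $b$. In the latter case we write $d_\beta(a,b)\in\Z$ for the signed number of steps from the $\sim_\beta$-class of $a$ to that of $b$. By Hausdorff's theorem, a countable order is scattered exactly when some $\sim_\alpha$ with $\alpha<\omega_1$ has a single class. The least such $\alpha$ is its \emph{rank}. We include a proof of the following standard fact.

\begin{lemma}
\label{lem : bounded}
The ranks of an analytic set of scattered orders on $\N$ are bounded below $\omega_1$.
\end{lemma}

\begin{proof}
Consider pairs $(L,s)$, where $L$ is in the given set and $s\subseteq\N$ is finite with at least two elements. Put $(L,t)\prec(L,s)$ if $t\supseteq s$ and $t$ has a point strictly between any two $L$-consecutive points of $s$. The union of an infinite descending sequence would be densely ordered. Hence $\prec$ is analytic and well-founded, and it has countable rank by~\cite[Theorem~31.1]{Kec}.

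It remains to check that $(L,s)$ has $\prec$-rank at least $\beta$ whenever the points of $s$ are pairwise $\sim_\beta$-inequivalent. If $\gamma<\beta$, there are infinitely many $\sim_\gamma$-classes between any two points of $s$. So there is $(L,t)\prec(L,s)$ whose points are pairwise $\sim_\gamma$-inequivalent, and we conclude by induction on $\beta$.
\end{proof}

\subsection{The groups $G_\alpha$}

For $\alpha<\omega_1$, let $Z_\alpha$ be the set of finitely supported functions $z\colon\alpha\to\Z$, where two functions are compared at the largest coordinate at which they differ. By induction on $\beta\leq\alpha$, we have $z\sim_\beta z'$ if and only if $z$ and $z'$ agree on $[\beta,\alpha)$. Let $G_\alpha=\Aut(Z_\alpha,<)$, with the topology of pointwise convergence. These groups also appear in the work of Allison and Panagiotopoulos~\cite{AllPan}.

For $\beta\leq\alpha$, let $B_\beta$ be the $\sim_\beta$-class of the zero function. For $\beta<\alpha$ and $j\in\Z$, let
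\[
B_{\beta,j}=\set{z\in B_{\beta+1}}{z(\beta)=j}.
\]
These sets are convex, and restriction to $\beta$ identifies each of them with $Z_\beta$. Finally, let $S_\beta=\set{g\in G_\alpha}{g(0)\sim_\beta0}$, which is the setwise stabilizer of $B_\beta$.

\begin{lemma}
\label{lem : structure}
The groups $S_\beta$ are open, $S_\alpha=G_\alpha$, and $S_\lambda=\bigcup_{\beta<\lambda}S_\beta$ for limit $\lambda$. Each $S_\beta$ with $\beta<\alpha$ is normal in $S_{\beta+1}$ with cyclic quotient. Moreover, as topological groups,
\[
S_0\cong\prod_{\beta<\alpha}\ \prod_{j\neq0}G_\beta .
\]
\end{lemma}

\begin{proof}
The first sentence is immediate. The group $S_{\beta+1}$ permutes the sets $B_{\beta,j}$ by translating $j$, and the kernel of this action is $S_\beta$. An element of $S_0$ lies in every $S_\beta$, so it preserves every $B_{\beta,j}$. The convex sets $B_{\beta,j}$ with $j\neq0$ partition $Z_\alpha\setminus\{0\}$, which gives the product decomposition.
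\end{proof}

For a standard Borel space $C$, let $F_\alpha(C)$ be the relation induced by the action of $G_\alpha$ on the space $C^{Z_\alpha}$ of colorings. It is Borel, by induction on $\alpha$. Indeed, the relation induced by $S_0$ is a countable product of equality on $C$ and relations $F_\beta(C)$ with $\beta<\alpha$, and $S_0$ has countable index in $G_\alpha$.

\subsection{Scattered orders as colorings}

\begin{prop}
\label{prop : orders to colorings}
Isomorphism of scattered orders on $\N$ of rank at most $\alpha$ is Borel reducible to $F_\alpha(\{0,1\})$.
\end{prop}

\begin{proof}
Let $L$ be such an order. For $a\in\N$, let $m_\beta(a)$ be the numerically least member of the $\sim_\beta$-class of $a$, and put
\[
e_L(a)(\beta)=d_\beta(m_{\beta+1}(a),a)\qquad(\beta<\alpha).
\]
This is nonzero only if $m_{\beta+1}(a)<m_\beta(a)$, which happens for finitely many $\beta$. Thus $e=e_L$ maps $\N$ into $Z_\alpha$. We claim that, for all $a,b\in\N$ and $\beta<\alpha$,
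\begin{equation}
\label{eq : regular}
\begin{aligned}
a\sim_{\beta+1}b&\iff e(a)\sim_{\beta+1}e(b),\\
a\sim_{\beta+1}b&\implies e(b)(\beta)-e(a)(\beta)=d_\beta(a,b).
\end{aligned}
\end{equation}
Both forward implications follow from the definition. If $a\neq b$, the least level at which they become equivalent is a successor $\gamma+1\leq\alpha$. Then $\gamma$ is the largest coordinate at which $e(a)$ and $e(b)$ differ, and the difference there is $d_\gamma(a,b)$. This proves~\eqref{eq : regular}, and shows that $e$ is an order embedding.

The map $L\mapsto e_L(\N)\subseteq Z_\alpha$ is Borel. If two of its values are in the same orbit, the corresponding orders are isomorphic. Conversely, let $\varphi\colon L\to L'$ be an isomorphism. Both $e=e_L$ and $e'=e_{L'}\circ\varphi$ satisfy~\eqref{eq : regular}, and we must find $g\in G_\alpha$ with $g\circ e=e'$. Define
\[
g(z)(\beta)=
\begin{cases}
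z(\beta)+e'(a)(\beta)-e(a)(\beta) & \text{if } z\sim_{\beta+1}e(a)\text{ for some }a,\\
z(\beta)&\text{otherwise.}
\end{cases}
\]
By~\eqref{eq : regular}, the choice of $a$ does not matter. Given $z$, take the least $\gamma$ such that $z\sim_\gamma e(a)$ for some $a$. This one $a$ serves whenever the first case applies, so $g(z)$ has finite support.

The number $g(z)(\beta)-z(\beta)$ depends only on the coordinates of $z$ above $\beta$. Hence $g$ is strictly increasing, and $z\sim_\gamma z'$ if and only if $g(z)\sim_\gamma g(z')$. Clearly $g\circ e=e'$. It follows that $z\sim_{\beta+1}e(a)$ if and only if $g(z)\sim_{\beta+1}e'(a)$, so the same formula with $e$ and $e'$ interchanged defines an inverse of $g$.
\end{proof}

\begin{prop}
\label{prop : colorings to orders}
Every $F_\alpha(C)$ is classifiable by scattered orders.
\end{prop}

\begin{proof}
We may take $C=2^\N$. Writing $k$ for the order with $k$ points, define
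\[
K_c=\Z+1+\sum_{n\in\N}\big(\Z+(2+c(n))\big),\qquad L_u=\sum_{z\in Z_\alpha}K_{u(z)}
\]
for $c\in C$ and $u\in C^{Z_\alpha}$. The order $L_u$ is scattered, and it can be presented on $\N$ in a Borel way. Its $\sim_1$-classes are the displayed copies of $\Z$ and the displayed finite orders. The singleton classes form a copy of $Z_\alpha$, and the color $u(z)$ can be read from the sizes of the classes following the $z$-th singleton. Hence $L_u\cong L_v$ if and only if $u\mathrel{F_\alpha(C)}v$.
\end{proof}

\subsection{Jumps as group actions}

If $E$ is Borel and induced by $G$, then $E^{[\Gamma]}$ is Borel and induced by the wreath product $G^\Gamma\rtimes\Gamma$. A countable direct sum of orbit equivalence relations is induced by the product of the acting groups. By induction we obtain:

\begin{fact}[See~\cite{CleCos}]
\label{fact : jumps}
Each $J^{[\Gamma]}_\alpha$ is Borel. It is induced by a Borel action of a Polish group built from the trivial group by iterating countable products and the operation $G\mapsto G^\Gamma\rtimes\Gamma$.
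\end{fact}

\section{Irreducibility of $E_\infty$}
\label{sec : irred}

In this section we prove Theorems~\ref{thm : main} and~\ref{thm : groups}. A reduction of a countable relation to a group action can be inverted measurably. So every probability measure on the group gives a probability vector on each class, and almost invariant measures give almost invariant vectors. We show that our groups carry such measures, although they are far from locally compact.

\subsection{Almost invariant measures}

We write $\|\cdot\|$ for the total variation norm, and $k\nu$ for the left translate of a measure $\nu$ by a group element $k$.

\begin{defn}
A Polish group $G$ has the \emph{Reiter property} if for every compact $K\subseteq G$ and every $\varepsilon>0$ there is a Borel probability measure $\nu$ on $G$ with $\|k\nu-\nu\|\leq\varepsilon$ for all $k\in K$. We call such a measure \emph{$(K,\varepsilon)$-invariant}.
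\end{defn}

For locally compact groups this is Reiter's characterization of amenability. Related conditions on general Polish groups were used by Solecki~\cite{Sol} in the study of Haar null sets. The next proposition adapts the usual averaging argument for amenable groups (cf.~\cite[Section~2]{JacKecLou}), and relies on the following theorem.

\begin{thm}[Connes--Feldman--Weiss~\cite{ConFelWei}; see {\cite[Theorem~10.1]{KecMil}}]
\label{thm : CFW}
Let $E$ be a countable Borel equivalence relation with a quasi-invariant Borel probability measure $\mu$. Suppose that there are Borel assignments $x\mapsto\lambda^n_x$ of probability vectors on $[x]_E$ such that $\|\lambda^n_x-\lambda^n_y\|_1\to0$ for all $E$-related $x,y$ in an invariant conull Borel set. Then $E$ is hyperfinite on a conull Borel set.
\end{thm}

\begin{prop}
\label{prop : Reiter}
Let $G$ have the Reiter property, and let $Y$ be a standard Borel $G$-space. Every countable Borel equivalence relation $E\leq_BE^Y_G$ is measure-hyperfinite.
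\end{prop}

\begin{proof}
Let $f\colon X\to Y$ be a reduction and $\mu$ a Borel probability measure on $X$. By the Feldman--Moore theorem, $E$ is induced by a countable group $\{\gamma_0,\gamma_1,\dotsc\}$ of Borel automorphisms. Replacing $\mu$ by $\sum_i2^{-i-1}(\gamma_i)_*\mu$, we may assume that it is quasi-invariant.

The Jankov--von Neumann theorem provides universally measurable maps $h\colon G\cdot f(X)\to X$ and $k_i\colon X\to G$ with
\[
f(h(y))\in G\cdot y\qquad\text{and}\qquad f(\gamma_ix)=k_i(x)\cdot f(x).
\]
Since $f$ is a reduction, $h$ maps $G\cdot f(x)$ into $[x]_E$. For a Borel probability measure $\nu$ on $G$, let $\lambda^\nu_x$ be the image of $\nu$ under $g\mapsto h(g^{-1}\cdot f(x))$. This is a probability vector on $[x]_E$. If $f(x')=k\cdot f(x)$, then $\lambda^\nu_{x'}=\lambda^{k^{-1}\nu}_x$. Therefore
\begin{equation}
\label{eq : contraction}
\|\lambda^\nu_{\gamma_ix}-\lambda^\nu_x\|_1\leq\|k_i(x)\nu-\nu\|.
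\end{equation}

By tightness, choose compact sets $K_n\subseteq G$ with
\[
\mu\set{x}{k_i(x)\in K_n\text{ for all }i\leq n}>1-2^{-n},
\]
and let $\nu_n$ be $(K_n,2^{-n})$-invariant. By~\eqref{eq : contraction} and the Borel--Cantelli lemma, $\|\lambda^{\nu_n}_{\gamma_ix}-\lambda^{\nu_n}_x\|_1\to0$ for all $i$ and almost all $x$. The countably many functions $x\mapsto\lambda^{\nu_n}_x(\gamma_ix)$ are $\mu$-measurable by Fubini's theorem, hence Borel on an invariant conull Borel set. Now apply Theorem~\ref{thm : CFW}.
\end{proof}

\subsection{Closure properties}

\begin{prop}
\label{prop : closure}
Countable amenable groups have the Reiter property. Among Polish groups, the property passes to:
\begin{enumerate}
\item countable products;
\item increasing unions of open subgroups;
\item closed subgroups;
\item $G$, from a closed normal subgroup $N$ and the quotient $G/N$.
\end{enumerate}
\end{prop}

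\begin{proof}
For countable amenable groups, use uniform measures on F\o lner sets.

(1) A compact subset of the product is contained in a product $\prod_nK_n$ of compact sets. Let $\nu_n$ be $(K_n,\varepsilon2^{-n-1})$-invariant, and let $\nu=\prod_n\nu_n$. For $k\in\prod_nK_n$ we have $\|k\nu-\nu\|\leq\sum_n\|k_n\nu_n-\nu_n\|\leq\varepsilon$.

(2) Each compact set lies in one of the open subgroups.

(3) Let $H\leq G$ be closed, and let $t$ be a Borel selector for the cosets $Hg$ \cite[Theorem~12.17]{Kec}. The map $r(g)=g\,t(Hg)^{-1}$ takes values in $H$ and satisfies $r(hg)=hr(g)$ for $h\in H$. So $r_*$ preserves $(K,\varepsilon)$-invariance when $K\subseteq H$.

(4) Let $Q=G/N$, let $g\mapsto\bar g$ be the quotient map, and let $s\colon Q\to G$ be a Borel section. Given $K$ and $\varepsilon$, take a $(\bar K,\varepsilon)$-invariant measure $\nu_Q$ on $Q$. By Lusin's theorem there is a compact $C\subseteq Q$ with $\nu_Q(C)>1-\varepsilon$ on which $s$ is continuous. Then $K'=N\cap s(C)^{-1}Ks(C)$ is compact. Take a $(K',\varepsilon)$-invariant measure $\nu_N$ on $N$, and put
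\[
\nu=\int s(q)\nu_N\,d\nu_Q(q).
\]
Fix $k\in K$. The set of $q\in C$ with $\bar kq\in C$ has $\nu_Q$-measure at least $1-3\varepsilon$. For these $q$ we have $s(\bar kq)^{-1}ks(q)\in K'$, and so $\|ks(q)\nu_N-s(\bar kq)\nu_N\|\leq\varepsilon$. For the other $q$ this norm is at most $2$. Hence $k\nu$ is within $7\varepsilon$ of
\[
\int s(\bar kq)\nu_N\,d\nu_Q(q)=\int s(q)\nu_N\,d(\bar k\nu_Q)(q),
\]
which is within $\varepsilon$ of $\nu$. Thus $\nu$ is $(K,8\varepsilon)$-invariant.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm : main} and~\ref{thm : groups}}

\begin{proof}[Proof of Theorem~\ref{thm : groups}]
(1) An Abelian non-Archimedean Polish group is a closed subgroup of a countable product of countable Abelian groups. In a solvable non-Archimedean Polish group, the closures of the terms of the derived series form a finite normal series with Abelian non-Archimedean quotients. So all pro-solvable non-Archimedean groups have the Reiter property by Proposition~\ref{prop : closure}, and Proposition~\ref{prop : Reiter} applies.

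(2) If $\Gamma$ is amenable, the groups in Fact~\ref{fact : jumps} have the Reiter property by parts (1) and (4) of Proposition~\ref{prop : closure}, and Proposition~\ref{prop : Reiter} applies again. If $\Gamma$ is not amenable, then $J_1^{[\Gamma]}$, the shift relation on $2^\Gamma$, is countable and not measure-hyperfinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm : main}]
The case of $\Z$-jumps is contained in Theorem~\ref{thm : groups}. If $E$ is classifiable by scattered orders, then $E\leq_BF_\alpha(\{0,1\})$ for some $\alpha$, by Lemma~\ref{lem : bounded} and Proposition~\ref{prop : orders to colorings}. By Proposition~\ref{prop : Reiter}, it suffices to show that $G_\alpha$ has the Reiter property.

We argue by induction on $\alpha$, using Lemma~\ref{lem : structure}. The group $S_0$ is a countable product of groups $G_\beta$ with $\beta<\alpha$, so it has the property. A second induction gives it for all $S_\beta$, by Proposition~\ref{prop : closure}(4) at successors and Proposition~\ref{prop : closure}(2) at limits. Finally, $S_\alpha=G_\alpha$.
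\end{proof}

\section{Cyclic towers}
\label{sec : towers}

We now turn to Theorem~\ref{thm : towers}. No measures are involved in the rest of the paper.

\subsection{From towers to colorings}

\begin{prop}
\label{prop : tower to coloring}
If $E$ has a cyclic tower of length $\delta$, then $E\leq_BF_\delta(2^\N)$.
\end{prop}

\begin{proof}
Let $(R_\beta)_{\beta\leq\delta}$ be the tower, on the space $X$, and let $\sigma_\beta$ witness that $R_{\beta+1}$ is cyclic over $R_\beta$. Put $C=X\sqcup\{*\}$, and extend each $R_\beta$ by making $\{*\}$ a class. It suffices to reduce $E$ to $F_\delta(C)$.

By the Lusin--Novikov theorem there are Borel maps $T_{\beta,j}\colon C\to C$, for $\beta<\delta$ and $j\in\Z$, such that $T_{\beta,j}(x)$ belongs to $\sigma_\beta^j[x]_{R_\beta}$ when this class is defined, and is $*$ otherwise. We take $T_{\beta,0}$ to be the identity. For $x\in C$ and $\gamma\leq\delta$, define $u^\gamma_x\in C^{Z_\gamma}$ by
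\[
u^\gamma_x(z)=\big(T_{\beta_1,z(\beta_1)}\circ\dotsb\circ T_{\beta_k,z(\beta_k)}\big)(x),
\]
where $\beta_1<\dotsb<\beta_k$ is the support of $z$. For $\beta<\gamma$, the restriction of $u_x^\gamma$ to $B_{\beta,j}$ is a copy of $u^\beta_{T_{\beta,j}(x)}$.

\begin{claim}
If $x\mathrel{R_\gamma}y$, then the colorings $u^\gamma_x$ and $u^\gamma_y$ are isomorphic.
\end{claim}

\begin{proof}[Proof of the claim]
We use induction on $\gamma$. The cases $\gamma=0$ and $x=y=*$ are trivial. If $\gamma=\beta+1$, write $[y]_{R_\beta}=\sigma_\beta^i[x]_{R_\beta}$. Then $T_{\beta,j}(y)\mathrel{R_\beta}T_{\beta,j+i}(x)$ for all $j$. So $u^\gamma_y$ on $B_{\beta,j}$ is isomorphic to $u^\gamma_x$ on $B_{\beta,j+i}$, and we take the union of these isomorphisms.

If $\gamma$ is a limit, then $x\mathrel{R_\beta}y$ for some $\beta<\gamma$, so the two colorings are isomorphic on $B_\beta$. For $\beta\leq\eta<\gamma$ and $j\neq0$ we have $T_{\eta,j}(x)\mathrel{R_\eta}T_{\eta,j}(y)$, so they are also isomorphic on $B_{\eta,j}$. These convex sets partition $Z_\gamma$.
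\end{proof}

Conversely, let $x,y\in X$ be such that $u^\delta_x$ and $u^\delta_y$ are isomorphic. Then $y=u^\delta_y(0)$ is a value of $u^\delta_x$, and so $y\in[x]_E$. Thus $x\mapsto u^\delta_x$ is a Borel reduction.
\end{proof}

\subsection{From group actions to towers}

\begin{defn}
Let $V$ be an open subgroup of a Polish group $G$. A \emph{cyclic series} from $V$ to $G$ is an increasing sequence of subgroups $(H_\xi)_{\xi\leq\delta}$, with $\delta<\omega_1$, $H_0=V$ and $H_\delta=G$, in which unions are taken at limits and each $H_\xi$ is normal in $H_{\xi+1}$ with cyclic quotient. We say that $G$ has \emph{enough cyclic series} if the open subgroups $V$ admitting such a series form a neighborhood basis at the identity. Requiring $\delta$ to be finite, we obtain the notion of \emph{enough finite cyclic series}.
\end{defn}

\begin{lemma}
\label{lem : series}
Every $G_\alpha$ has enough cyclic series. For $\Gamma=\Z$, the groups in Fact~\ref{fact : jumps} have enough finite cyclic series.
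\end{lemma}

\begin{proof}
Both properties pass to countable products: a basic open subgroup differs from the whole product in finitely many coordinates, and we can follow a series in each of them in turn. Also, a series ending at an open subgroup can be concatenated with a series starting there. The first assertion follows by induction from Lemma~\ref{lem : structure}. The second follows because $G^\Z$ is open and normal in $G^\Z\rtimes\Z$, with quotient $\Z$.
\end{proof}

To turn a series into a tower, we need its first term to induce a simple relation. In terms of orders, naming finitely many points of the invariant should single out a member of the class being classified. This category argument goes back to Hjorth and Kechris~\cite{HjoKec96}; see also~\cite{Gre}.

\begin{prop}
\label{prop : action to tower}
Suppose that $G$ has enough cyclic series, that $E^Y_G$ is Borel, and that $E\leq_BE^Y_G$ is a countable Borel equivalence relation on $X$. Then $X$ has a countable partition into $E$-invariant Borel sets on each of which $E$ has a cyclic tower. If $G$ has enough finite cyclic series, these towers can be taken finite.
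\end{prop}

\begin{proof}
Since $E^Y_G$ is Borel, the map $(y,y')\mapsto\set{g\in G}{g\cdot y=y'}$ into the Effros space of closed subsets of $G$ is Borel \cite[Theorem~7.1.2]{BecKec}. Hence $E^Y_H$ is Borel for every open subgroup $H$.

Let $f\colon X\to Y$ be a reduction. The set $\set{(y,x)}{y\mathrel{E^Y_G}f(x)}$ is Borel with countable sections. By Lusin--Novikov, $G\cdot f(X)$ is Borel, and there is a Borel map $h$ on it which sends each $G\cdot f(x)$ into $[x]_E$.

Fix a base $(g_iV_i)_{i\in\N}$ for the topology of $G$, where each $V_i$ is an open subgroup with a cyclic series to $G$. Under the stronger hypothesis, choose these series finite. Let $X_i$ be the set of $x$ such that the function
\[
g\mapsto h(g\cdot f(x))
\]
is constant on a comeager subset of $g_iV_i$, and let $\pi_i(x)\in[x]_E$ be its value there. Category quantifiers and quantifiers over $[x]_E$ preserve Borelness, so $X_i$ and $\pi_i$ are Borel. The displayed function is Borel with countable range, so $X=\bigcup_iX_i$ by the Baire category theorem. Right translation by an element of $V_i$ is a homeomorphism of $g_iV_i$. Therefore, for $x,x'\in X_i$,
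\begin{equation}
\label{eq : named}
f(x')\in V_i\cdot f(x)\implies\pi_i(x)=\pi_i(x').
\end{equation}

Partition $X$ according to the least $i$ such that $[x]_E$ meets $X_i$. Let $X'$ be the $i$-th piece, and choose a Borel map $r\colon X'\to X_i$ with $r(x)\mathrel{E}x$. Put $\theta=f\circ r$, let $(H_\xi)_{\xi\leq\delta}$ be the series from $V_i$ to $G$, and define relations on $X'$ by
\[
x\mathrel{R_\xi}x'\iff\theta(x')\in H_\xi\cdot\theta(x).
\]
These Borel equivalence relations increase, they are continuous at limits, and $R_\delta=E\restriction X'$.

By~\eqref{eq : named}, each $R_0$-class lies in a fiber of the countable-to-one Borel map $\pi_i\circ r$. Lusin--Novikov gives a Borel function $X'\to\N$ that is injective on every fiber. It orders each $R_0$-class as an initial segment of $\N$, so $R_0$ is cyclic over equality.

Now let $\xi<\delta$, and let $t\in H_{\xi+1}$ generate $H_{\xi+1}/H_\xi$. As $t$ normalizes $H_\xi$, it permutes the $H_\xi$-orbits. Use $\theta$ to identify $X'/R_\xi$ with a set $A$ of $H_\xi$-orbits. The $R_{\xi+1}$-classes then correspond to the nonempty traces on $A$ of the orbits of $t$. For $a\in A$ let $\sigma(a)=t^ja$, where $j>0$ is least with $t^ja\in A$, provided that such a $j$ exists. This first return map is a partial injection of $A$ whose orbits are exactly those traces. Its graph lifts to a Borel set, since the condition $t^ja\in A$ involves a quantifier over one $E$-class only. So $R_{\xi+1}$ is cyclic over $R_\xi$.

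Placing equality in front of $R_0$, we obtain a cyclic tower of length $1+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm : towers}]
If $E$ has a cyclic tower, it is classifiable by scattered orders by Propositions~\ref{prop : tower to coloring} and~\ref{prop : colorings to orders}.

Conversely, suppose that $E$ is classifiable by scattered orders. By Lemma~\ref{lem : bounded} and Proposition~\ref{prop : orders to colorings}, it reduces to the Borel relation $F_\alpha(\{0,1\})$ for some $\alpha$. By Lemma~\ref{lem : series} and Proposition~\ref{prop : action to tower}, it has a cyclic tower on each piece of a countable invariant Borel partition. Extend these towers to a common countable length by repeating their last terms, and take their disjoint union.
\end{proof}

\begin{remark}
\label{rk : cycles}
Suppose that none of the maps $\sigma_\beta$ of a tower has a periodic point. For distinct $E$-related $x,y$, let $\beta+1$ be the first level at which they are related, and put $x<y$ if $[y]_{R_\beta}=\sigma_\beta^j[x]_{R_\beta}$ for some $j>0$. By induction on $\beta$, every $R_\beta$-class is then a convex scattered order. Conversely, given a Borel assignment of scattered orders to the classes of $E$, the relations $\sim_\beta$ form a tower without periodic points, which has countable length by Lemma~\ref{lem : bounded}.
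\end{remark}

\begin{question}
Does every relation with a cyclic tower have one without periodic points?
\end{question}

\section{Iterated $\Z$-jumps}
\label{sec : jumps}

In this section we write $J_\alpha$ for $J_\alpha^{[\Z]}$. The jump preserves $\leq_B$, and constant sequences show that $E\leq_BE^{[\Z]}$.

\begin{proof}[Proof of Theorem~\ref{thm : jumps}]
The implication from (1) to (2) follows from Fact~\ref{fact : jumps}, Lemma~\ref{lem : series} and Proposition~\ref{prop : action to tower}. Since $\bigoplus_nJ_n\leq_BJ_\omega$, (3) implies (1).

Assume (2). The order $Z_{n+1}$ is the sum of the sets $B_{n,j}$ for $j\in\Z$, and each of its automorphisms permutes them by a translation. So $F_{n+1}(2^\N)$ is the $\Z$-jump of $F_n(2^\N)$. Now $F_0(2^\N)$ is equality on $2^\N$, which reduces to $J_1$. Hence $F_n(2^\N)\leq_BJ_{n+1}$. By Proposition~\ref{prop : tower to coloring}, the restriction of $E$ to the $i$-th piece reduces to some $J_{n_i}$. We may take the $n_i$ strictly increasing, and (3) follows.
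\end{proof}

Call $E$ \emph{hyperfinite-over-hyperfinite} if it has a hyperfinite subrelation $F$ such that the $F$-classes within each $E$-class can be ordered, in a Borel way, as an interval of $\Z$. The hyperfinite-over-hyperfinite problem asks whether every such relation is hyperfinite.

\begin{cor}
\label{cor : hoh}
The following are equivalent:
\begin{enumerate}
\item every hyperfinite-over-hyperfinite relation is hyperfinite;
\item every countable Borel equivalence relation that is Borel reducible to some $J_\alpha$ is hyperfinite.
\end{enumerate}
If these statements hold, and countable increasing unions of hyperfinite relations are hyperfinite, then every countable Borel equivalence relation classifiable by scattered orders is hyperfinite.
\end{cor}

\begin{proof}
A hyperfinite-over-hyperfinite relation has a cyclic tower of length $2$, so (2) implies (1) by Theorem~\ref{thm : jumps}.

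Assume (1), and let $E$ be cyclic over a hyperfinite relation $F$. On the invariant Borel set where $F$ has finite index, $E$ is hyperfinite by \cite[Proposition~1.3]{JacKecLou}. On the complement the witnessing map has no periodic points, so $E$ is hyperfinite by (1). By induction, every relation with a finite cyclic tower is hyperfinite, and Theorem~\ref{thm : jumps} gives (2). The hypothesis on increasing unions carries this induction through limit stages, so the last assertion follows from Theorem~\ref{thm : towers}.
\end{proof}

\end{document}
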